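# CURRENT STATUS DATA WITH COMPETING RISKS: RATE OF CONVERGENCE TO THE LIMITING DISTRIBUTION OF THE MLE

Claude

*Autonomous unpublished manuscript*

Groeneboom, Maathuis and Wellner [*Ann. Statist.* (2008) **36** 1064–1089] showed that the nonparametric maximum likelihood estimator (MLE) for current status data with competing risks converges locally to the slope of a self-induced process. We determine the speed of this convergence, under their assumptions and for any number of risks. If the densities have modulus of continuity $\omega$ at the point of interest, the error of the limit approximation is $O(\omega(n^{-1/3})+n^{-1/3}\log^7n)$, uniformly over convex sets. We show that the term $\omega(n^{-1/3})$ is unavoidable. The worst-case error therefore has exact order $n^{-\alpha/3}$ for Hölder densities of order $\alpha<1$, and order $n^{-1/3}$ up to logarithms for Lipschitz densities. We also obtain exponential tail bounds, a coupling of the localized MLE with its limit, and convergence of all moments. The proofs rest on a deterministic stability inequality for the self-induced system.

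## 1. Introduction

This paper concerns the accuracy of the limit theorem for the MLE in the current status model with competing risks. A subject fails at time $X$ from a cause $Y\in\{1,\dots,K\}$. It is inspected once, at a time $T$ independent of $(X,Y)$. The inspection reveals whether $X\le T$ and, if so, the value of $Y$. Examples from cross-sectional surveys are given in [11]. The aim is to estimate the sub-distribution functions $F_{0k}(t)=P(X\le t,Y=k)$.

The MLE was introduced in [8, 9]. Groeneboom, Maathuis and Wellner proved that it converges at rate $n^{1/3}$ [5] and found its local limiting distribution [6]. Their proof uses compactness and gives no error bound. Later work treats discrete and grouped observation times [11] and the uniform rate $O_p(n^{-1/3}\log^{1/3}n)$ [13].

The closest quantitative result we know is due to Han and Kato [7]. For scalar isotonic regression with i.i.d. errors, they bound the Kolmogorov distance to the Chernoff limit by $n^{-1/3}$ times a power of $\log n$. See also [12] for limit theorems in triangular arrays. The proof in [7] starts from the max–min formula, which has no known counterpart for the MLE when $K\ge2$. We know of no earlier rate of distributional approximation for this estimator.

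### 1.1. Notation

An observation is $(T,\Delta)$, where $\Delta_k=1\{X\le T,Y=k\}$ for $k\le K$ and $\Delta_{K+1}=1\{X>T\}$. Its law is $P_0$, the empirical law of $n$ independent copies $(T_i,\Delta^i)$ is $\mathbb P_n$, and $G$ is the distribution function of $T$. We write $z_+=z_1+\dots+z_K$ and $F_{K+1}=1-F_+$, and we allow $F_{0+}(\infty)<1$. The norm $|\cdot|$ is Euclidean, and derivatives of convex functions are taken from the right. For $t<0$, $\int_{[0,t)}$ means $-\int_{[t,0)}$.

Fix a point $t_0$. With $f_{0k}=F_{0k}'$ and $g=G'$, put
$$p_j=F_{0j}(t_0),\qquad p=(p_1,\dots,p_K),\qquad q=p_{K+1},\qquad f=(f_{0k}(t_0))_{k\le K},\qquad g_0=g(t_0).$$
Define the positive definite matrix $A$ by
$$(Az)_k=z_k/p_k+z_+/q,$$
so that $A^{-1}=\operatorname{diag}(p)-pp^{\top}$. Let $|z|_A^2=z^\top Az$.

### 1.2. Assumptions

Let $0<\kappa<1$. Let $\omega:[0,\infty)\to[0,\infty)$ be continuous, concave and nondecreasing, with $\omega(0)=0$ and $\omega(s)\ge s$ for $s\le1$. A model belongs to $\mathcal M(\kappa,\omega)$ if $F_{01},\dots,F_{0K},G$ are differentiable on $[t_0-\kappa,t_0+\kappa]$ and each of their derivatives $h$ satisfies
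$$\kappa\le h(t)\le1/\kappa,\qquad |h(t)-h(t_0)|\le\omega(|t-t_0|)$$
on this interval. Then $p_j\ge\kappa^2$ for all $j\le K+1$.

Every model satisfying the assumptions of [6], Section 1.2, lies in such a class: take for $\omega$ a concave majorant of the local moduli of continuity. We set
$$\omega_n=\omega(n^{-1/3}),\qquad \lambda_n=\log(2+1/\omega_n).$$
Concavity gives
$$(1\wedge a)\,\omega(s)\le\omega(as)\le(1\vee a)\,\omega(s),\qquad a>0.\tag{1}$$
Unless stated otherwise, $C$ and $c$ are positive constants depending only on $K,\kappa,\omega$. They may change from line to line.

### 1.3. The estimator and its limit

The MLE $\widehat F_n$ maximizes $\int\sum_{j\le K+1}\delta_j\log F_j(u)\,d\mathbb P_n(u,\delta)$ over $K$-tuples of sub-distribution functions with $F_+\le1$. We use the right-continuous, piecewise constant version of [6], Section 3, and put
$$\widehat F_n^{\rm loc}(t)=n^{1/3}\{\widehat F_n(t_0+n^{-1/3}t)-p\}.$$

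**Definition 1.1.** Let $I$ be an open interval and $v:I\to\mathbb R^K$. A function $H:I\to\mathbb R^K$ with convex components is a *solution on $I$ with input $v$* if $D=A(v-H)$ satisfies, for every $k$,
$$D_k\ge0\ \text{ on }I,\qquad D_k=0\quad dH_k'\text{-almost everywhere}.$$

Let $W$ be a two-sided Brownian motion in $\mathbb R^K$ with $W(0)=0$ and covariance matrix $(g_0A)^{-1}$. Put $V(t)=W(t)+ft^2/2$. We use two results of Groeneboom, Maathuis and Wellner.

**(A)** ([6], Theorem 1.7 and Proposition 2.16.) There is an almost surely unique solution $\widehat H$ on $\mathbb R$ with input $V$ for which every $D_k$ has arbitrarily large positive and negative zeros. In particular, $\widehat H$ and $\widehat F=\widehat H'$ are measurable functions of $V$.

**(B)** ([5], Corollary 2.8.) There is a number $\beta_n$ such that, for all $k\le K$ and $t\in\mathbb R$,
$$D_{nk}(t):=\beta_n-\int_{u\ge t}\Big\{\frac{\delta_k}{\widehat F_{nk}(u)}-\frac{\delta_{K+1}}{\widehat F_{n,K+1}(u)}\Big\}\,d\mathbb P_n(u,\delta)\ge0,$$
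with equality at the jump points of $\widehat F_{nk}$.

### 1.4. Main results

Theorem 1.8 of [6] states that $\widehat F_n^{\rm loc}$ converges in distribution to $\widehat F$. Our main result bounds the error at $t_0$, jointly for all $K$ components.

**Theorem 1.2.** *For every model in $\mathcal M(\kappa,\omega)$, every $n\ge2$ and every convex Borel set $\mathcal C\subset\mathbb R^K$,*
$$\Big|P\big(n^{1/3}\{\widehat F_n(t_0)-F_0(t_0)\}\in\mathcal C\big)-P\big(\widehat F(0)\in\mathcal C\big)\Big|\le C\big\{\omega(n^{-1/3})+n^{-1/3}\log^7n\big\}.$$

The first term is necessary for every $K$ and every $\omega$, even if $\mathcal C$ is a half-space.

**Theorem 1.3.** *Fix a model in $\mathcal M(\kappa,\omega)$ for which $g$ is constant on $[t_0-\kappa,t_0+\kappa]$. There are $y\in\mathbb R$ and $c_*>0$, depending on this model, with the following property. For all large $n$, some model in $\mathcal M(\kappa/2,2\omega)$ with the same $p,f,g_0$ satisfies*
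$$\big|P(\widehat F_{n1}^{\rm loc}(0)\le y)-P(\widehat F_1(0)\le y)\big|\ge c_*\,\omega(n^{-1/3}).$$

For $\omega(s)=Ls^\alpha$ with $\alpha<1$, the worst-case error thus has exact order $n^{-\alpha/3}$. For $\alpha=1$ its order lies between $n^{-1/3}$ and $n^{-1/3}\log^7n$, and we do not determine whether a logarithm is needed.

The next theorem treats tails, the whole local process, and the risk.

**Theorem 1.4.** *For every model in $\mathcal M(\kappa,\omega)$ and every $n\ge2$, the following hold.*

(i) *$P(|\widehat F_n^{\rm loc}(0)|>x)\le Ce^{-cx^3}$ for all $x>0$.*

(ii) *The sample and $\widehat F$ can be defined on one probability space so that, for every $m>0$,*
$$\sup_{|t|\le m}E|\widehat F_n^{\rm loc}(t)-\widehat F(t)|\le C_m\,\omega_n\lambda_n^6,$$
*where $C_m$ depends also on $m$.*

(iii) *For $k=1,\dots,K$,*
$$\big|n^{2/3}E\{\widehat F_{nk}(t_0)-F_{0k}(t_0)\}^2-E\widehat F_k(0)^2\big|\le C\omega_n\lambda_n^6.$$

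Parts (i) and (ii) imply that all moments of $\widehat F_n^{\rm loc}(0)$ converge. For $K=1$, tail bounds of the form (i) are known; see [4].

**Remark 1.5.** The $k$th component of the naive estimator of [9] is the MLE, with $K=1$, based on $(T,\Delta_k)$. Hence (iii) applies to it as well, and the ratios of mean squared errors simulated in [6], Section 4, converge to the ratios of the second moments of the two limits. We do not prove that these limiting ratios are below one.

### 1.5. Outline

Section 2 proves the stability inequality and applies it to $\widehat H$. In Section 3 we show that the MLE solves the same system with a slightly perturbed input, and deduce Theorems 1.2 and 1.4. The combination of localization and anti-concentration follows the general plan of [7], but both ingredients are obtained differently here. Section 4 proves Theorem 1.3. Three technical proofs are deferred to Section 5.

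## 2. Limiting processes

### 2.1. Stability of the self-induced system

A solution depends on its input in a Lipschitz manner, and the effect of the end points of the interval decays exponentially.

**Proposition 2.1.** *Let $\varepsilon,\mu>0$, and let $I$ be a bounded open interval of length at least $L=3\mu/\kappa$. Let $H,H^*$ be solutions on $I$ with inputs $v,v^*$. Suppose that, throughout $I$,*
$$|v(t)-v^*(t)|\le\varepsilon,\qquad |H'(t)-ft|\le\mu,\qquad |H^{*\prime}(t)-ft|\le\mu.$$
*Then*
$$|H(t)-H^*(t)|\le C\varepsilon+C\mu^2\exp\{-c\operatorname{dist}(t,\partial I)/\mu\},\qquad t\in I.$$

For $K=1$, the Lipschitz part is a form of Marshall's lemma [14]. For general $K$ we use a convex set whose normals are compatible with the constraints. This idea comes from the work of Dupuis and Ishii [2] on the Skorokhod problem. The quadratic form $|\cdot|_A^2$ also underlies the uniqueness proof in [6], Lemma 2.17.

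For $\Lambda\subset\{1,\dots,K\}$ write $w(\Lambda)=\sum_{k\in\Lambda}w_k$. With $\phi(s)=s(1-s)$ and $\theta>0$, define the polytope
$$\mathcal B=\{w\in\mathbb R^K:\ |w(\Lambda)|\le\theta\,\phi(p(\Lambda))\text{ for all }\Lambda\}.$$
Let $\Pi$ be the projection onto $\mathcal B$ in the norm $|\cdot|_A$.

**Lemma 2.2.** *Let $z\in\mathbb R^K$ and $y=z-\Pi z$. If $(Ay)_k>0$, then $(Az)_k>q\theta$. If $(Ay)_k<0$, then $(Az)_k<-q\theta$.*

*Proof.* By symmetry it suffices to treat the first case. Put $w=\Pi z$. The vector $Ay$ lies in the Euclidean normal cone of $\mathcal B$ at $w$. It is therefore a nonnegative combination of vectors $\pm1_\Lambda$ for which $\pm w(\Lambda)=\theta\phi(p(\Lambda))$. Since $(Ay)_k>0$, there is a set $\Lambda\ni k$ with $w(\Lambda)=\theta\phi(s)$, where $s=p(\Lambda)$.

Apply the constraints for $\Lambda\setminus\{k\}$ and for $\Lambda^c=\{1,\dots,K\}\setminus\Lambda$, noting that $\phi(p(\Lambda^c))=\phi(s+q)$. This gives
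$$w_k\ge\theta\{\phi(s)-\phi(s-p_k)\}=\theta p_k(1-2s+p_k),$$
$$w_+\ge\theta\{\phi(s)-\phi(s+q)\}=\theta q(2s-1+q).$$
Hence $(Aw)_k\ge\theta(p_k+q)$, and $(Az)_k=(Aw)_k+(Ay)_k>q\theta$. □

*Proof of Proposition 2.1.* Take $\theta=C\varepsilon$ so large that every component of $A(v-v^*)$ is at most $q\theta$ in absolute value. Put
$$z=H-H^*,\qquad y=z-\Pi z,\qquad \Psi=|y|_A^2.$$
Let $D,D^*\ge0$ be as in Definition 1.1. Since $D^*-D=Az-A(v-v^*)$, Lemma 2.2 yields
$$(Ay)_k>0\ \Rightarrow\ D_k^*>0,\qquad\qquad (Ay)_k<0\ \Rightarrow\ D_k>0.\tag{2}$$
Thus $dH_k^{*\prime}$ vanishes on $\{(Ay)_k>0\}$ and $dH_k'$ vanishes on $\{(Ay)_k<0\}$. It follows that $(Ay)_k\,dz_k'$ is a nonnegative measure.

The functions $z$ and $y$ are Lipschitz, and $z'$ has bounded variation. The squared $A$-distance to $\mathcal B$ is continuously differentiable, with gradient $2A(z-\Pi z)$, so $\Psi'=2y^\top Az'$. The map $z\mapsto z-\Pi z$ is firmly nonexpansive, so that, almost everywhere, $y'^\top Az'\ge|y'|_A^2$ and $|y'|_A\le|z'|_A\le C\mu$. Therefore
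$$d\Psi'=2y'^\top Az'\,dt+2\sum_k(Ay)_k\,dz_k'\ \ge\ 2|y'|_A^2\,dt.\tag{3}$$

Let $J\subset I$ be an open interval of length $L$. Since $f_kL\ge3\mu$, neither $H_k'$ nor $H_k^{*\prime}$ is constant on $J$. So $J$ contains a zero of $D_k$ and a zero of $D_k^*$. By (2), $(Ay)_k\ge0$ at the first of these points and $(Ay)_k\le0$ at the second. Every component of $Ay$ therefore has a zero in $J$, and the Cauchy–Schwarz inequality gives
$$\sup_J\Psi\le CL\int_J|y'|_A^2\,dt.\tag{4}$$
In particular, $\Psi\le C\mu^4$ on $I$.

If $\operatorname{dist}(t,\partial I)>L$, then (3) and (4) imply
$$\Psi(t+L)+\Psi(t-L)-2\Psi(t)=\int(L-|s-t|)^+\,d\Psi'(s)\ge L\int_{t-L/2}^{t+L/2}|y'|_A^2\,ds\ge2c\,\Psi(t).$$
Hence $\Psi(t)\le(1+c)^{-1}\max\{\Psi(t-L),\Psi(t+L)\}$. This inequality can be iterated at least $\operatorname{dist}(t,\partial I)/L-1$ times. The result follows because $|z|\le|y|+|\Pi z|$ and $|\Pi z|\le C\varepsilon$. □

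We pass from functions to slopes by comparing derivatives with difference quotients. If $H_k,H_k^*$ are convex and $|H_k-H_k^*|\le a$ on $[t-s,t+s]$, then
$$|H_k'(t)-H_k^{*\prime}(t)|\le 2a/s+\operatorname*{osc}_{(t-s,\,t+s)}H_k^{*\prime}.\tag{5}$$
The following consequence will be iterated over dyadic scales, as is customary in regularity theory.

**Lemma 2.3.** *There are constants $\eta,\eta'\in(0,1)$ with the following property. Let $r>0$, and let $H$ be a solution on $(-2r,2r)$ with input $v$. If*
$$|v(t)-ft^2/2|\le\eta'r^2\quad\text{and}\quad|H'(t)-ft|\le2\eta r\qquad\text{for }|t|<2r,$$
*then $|H'(t)-ft|\le\eta r$ for $|t|<r$.*

*Proof.* The function $H^*(t)=ft^2/2$ is a solution with input $H^*$. For small $\eta$, Proposition 2.1 gives
$$|H(t)-H^*(t)|\le a:=C(\eta'+\eta^2e^{-c/\eta})r^2,\qquad |t|\le3r/2.$$
Apply (5) with $s=\sqrt a$, which is at most $r/2$ for small $\eta,\eta'$. We obtain $|H'(t)-ft|\le C\sqrt a$ for $|t|<r$. This is at most $\eta r$ if first $\eta$ and then $\eta'$ is chosen small enough. □

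### 2.2. Tails and jump points of $\widehat F$

For fixed $s$, the process $V(s+t)-V(s)-fst$ has the law of $V(t)$. The corresponding solution in (A) is $\widehat H(s+t)-V(s)-fst$. By uniqueness,
$$\widehat F(s+\cdot)-fs\ \overset d=\ \widehat F(\cdot).\tag{6}$$

**Lemma 2.4.** *For $R\ge1$ and $x>0$,*
$$P\Big(\sup_{|t|\le R}|\widehat F(t)-ft|>x\Big)\le CRe^{-cx^3}.$$

*Proof.* Let $e(r)=\sup_{|t|<r}|\widehat F(t)-ft|$. Use (6) on a grid with a fixed large number of points in $[-r,r]$, and monotonicity between the grid points. This shows that $e(r)/r\to0$ in probability as $r\to\infty$.

Now apply Lemma 2.3 at the scales $2^jr$, $j<J$, and let $J\to\infty$. For $r\ge1$ we get
$$P(e(r)>\eta r)\le\sum_{j\ge0}P\Big(\sup_{|t|<2^{j+1}r}|W(t)|>\eta'4^jr^2\Big)\le Ce^{-cr^3}.$$
Take $r=x/\eta$, and use (6) with a union bound. The case $x<\eta$ is trivial. □

Let $\rho_t$ be the largest $s\in[0,1]$ such that $\widehat H$ is affine on $[t-s,t+s]$. By (6), its law does not depend on $t$. The next lemma is proved in Section 5.

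**Lemma 2.5.** *For all $a>0$, $\;E\min(1,a/\rho_0)\le Ca\log^{5/3}(2+1/a)$.*

### 2.3. Comparison with approximate solutions

**Proposition 2.6.** *There is a constant $c_0>0$ such that the following holds. Let $x\ge2$, $R=x^4$ and $\varepsilon\ge e^{-c_0x^3}$. Let $H$ be a random function defined on the same probability space as $V$. Suppose that, on an event $\Omega_0$, $H$ is a solution on $(-R,R)$ with an input $v$, and that $|v-V|\le\varepsilon$ and $|H'(t)-ft|\le x$ on this interval. Then, for $|t|\le R/2$ and every convex Borel set $\mathcal C$,*
$$E\big[|H'(t)-\widehat F(t)|\,1_{\Omega_0}\big]\le Cx^5\varepsilon,\tag{7}$$
$$P\big(\Omega_0\cap\{1_{\mathcal C}(H'(0))\ne1_{\mathcal C}(\widehat F(0))\}\big)\le Cx^7\varepsilon.\tag{8}$$

*Proof.* For bounded $x$ the claims follow from Lemma 2.4 by enlarging $C$, so let $x$ be large. The event
$$\Omega_1=\Big\{\sup_{|t|\le R}|\widehat F(t)-ft|\le x\Big\}$$
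satisfies $P(\Omega_1^c)\le Ce^{-cx^3}$. If $c_0$ is small, Proposition 2.1 gives $|H-\widehat H|\le C\varepsilon$ on $[-R/2-1,R/2+1]$, on the event $\Omega_0\cap\Omega_1$. By (5), on that event,
$$|H'(t)-\widehat F(t)|\le\min(2x,\,C\varepsilon/\rho_t).$$
By Lemma 2.5 the right side has expectation at most $Cx^5\varepsilon$. By Lemma 2.4 and the Cauchy–Schwarz inequality, $\Omega_0\setminus\Omega_1$ contributes at most $Ce^{-cx^3}\le C\varepsilon$. This proves (7).

For (8) we resample the average slope of $W$. Put
$$\xi=\frac{W(R)-W(-R)}{2R},\qquad \chi(t)=(-R)\vee(t\wedge R).$$
Then $\xi\sim N(0,(2Rg_0A)^{-1})$. The process $W-\xi\chi$ is uncorrelated with $\xi$, and hence independent of it. Let $\xi^*$ be a copy of $\xi$ independent of everything else, and let
$$W^*=W+(\xi^*-\xi)\chi.$$
Then $W^*$ has the law of $W$, and $(W^*,\xi^*)$ is independent of $\xi$. Define $\widehat H^*,\widehat F^*,\rho_0^*,\Omega_1^*$ from $W^*$, and put $\zeta=\widehat F^*(0)-\xi^*$. The function
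$$H^\sharp(t)=\widehat H^*(t)+(\xi-\xi^*)t$$
is a solution on $(-R,R)$ with input $V$. It is affine on $[-\rho_0^*,\rho_0^*]$, and its derivative at zero is $\zeta+\xi$.

The event $\Omega_2=\Omega_1\cap\Omega_1^*\cap\{|\xi-\xi^*|\le x\}$ satisfies $P(\Omega_2^c)\le Ce^{-cx^3}$. Proposition 2.1 with $\mu=2x$, followed by (5), gives
$$|\widehat F(0)-\zeta-\xi|\le\min(3x,\,C\varepsilon/\rho_0^*)\qquad\text{on }\Omega_2.\tag{9}$$
The same bound holds for $|H'(0)-\zeta-\xi|$ on $\Omega_0\cap\Omega_2$. So if the two indicators in (8) differ on $\Omega_0\cap\Omega_2$, then $\zeta+\xi$ lies within distance $C\varepsilon/\rho_0^*$ of $\partial\mathcal C$.

A standard normal vector in $\mathbb R^K$ lies within distance $s$ of the boundary of a convex set with probability at most $Cs$, uniformly in the set [1]. Since $\xi$ is independent of $(\zeta,\rho_0^*)$, the probability in (8) is at most
$$P(\Omega_2^c)+E\min(1,\,C\sqrt R\,\varepsilon/\rho_0^*).$$
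Lemma 2.5 bounds this by $Cx^7\varepsilon$. □

For later use, take $\varepsilon=e^{-c_0x^3}$ in (9), and use fourth moments on $\Omega_2^c$. This gives
$$E|\widehat F(0)-\zeta-\xi|^2\le Ce^{-cx^3}.\tag{10}$$

The following corollary removes the logarithms from the first term in Theorem 1.2.

**Corollary 2.7.** *Let $h:\mathbb R\to\mathbb R^K$ be measurable with compact support, and suppose $|h(t)|\le a(1+t^2)$. Put $S=g_0\int h^\top A\,dW$. Then, for every convex Borel set $\mathcal C$,*
$$|E[S\,1_{\mathcal C}(\widehat F(0))]|\le Ca.$$

*Proof.* Write $\mathcal I=1_{\mathcal C}(\widehat F(0))$ and $\mathcal F_R=\sigma(W(t):|t|\le R)$, for $R\ge16$. Let $W^\dagger$ be a conditionally independent copy of $W$ given $\mathcal F_R$, with corresponding $\widehat H^\dagger$ and $\mathcal I^\dagger$. On $(-R,R)$, $\widehat H^\dagger$ is a solution with input $V$. Lemma 2.4 and (8), with $x=R^{1/4}$ and $\varepsilon=e^{-c_0x^3}$, give
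$$2E\{\mathcal I-E(\mathcal I\mid\mathcal F_R)\}^2=P(\mathcal I\ne\mathcal I^\dagger)\le Ce^{-cR^{3/4}}.$$
The part $S_R$ of the integral $S$ over $R<|t|\le2R$ is centered, is independent of $\mathcal F_R$, and has $L_2$ norm at most $CaR^{5/2}$. Hence
$$|E S_R\mathcal I|\le CaR^{5/2}e^{-cR^{3/4}}.$$
Sum over $R=2^j$, $j\ge4$. The part over $|t|\le16$ contributes at most $Ca$. □

## 3. Proof of the rate of convergence

We take $t_0=0$ and first reduce to constant $g$. Let $\Gamma$ be an increasing homeomorphism of $\mathbb R$ with
$$\Gamma(t)=\{G(t)-G(0)\}/g_0,\qquad |t|\le\kappa.$$
Replacing $(X,T)$ by $(\Gamma(X),\Gamma(T))$ leaves $\Delta$, $\widehat F_n(0)$, $p$, $f$ and $g_0$ unchanged. By (1), the new model lies in $\mathcal M(\kappa^3,C\omega)$, and its observation density equals $g_0$ on $[-\kappa^3,\kappa^3]$. After renaming constants, we may therefore assume that $g=g_0$ on $[-\kappa,\kappa]$. Only Theorem 1.4(ii) requires a return to the original time scale.

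For $j\le K+1$ and $k\le K$, define
$$M_j(t)=\int_{u\in[0,t)}\delta_j\,d(\mathbb P_n-P_0)(u,\delta),\qquad (AN(t))_k=\frac1{g_0}\Big\{\frac{M_k(t)}{p_k}-\frac{M_{K+1}(t)}q\Big\},$$
$$m_n(r)=\max_j\sup_{|t|<r}|M_j(t)|,\qquad e_n(r)=\sup_{|t|<r}|\widehat F_n(t)-p-ft|.$$

**Lemma 3.1.** *Let $r$ be smaller than a suitable constant, and suppose $e_n(r)\le r$. Then some primitive $H_n$ of $\widehat F_n-p$ is a solution on $(-r,r)$ with an input $v_n$ satisfying*
$$\Big|v_n(t)-\int_0^t\{F_0(u)-p\}\,du-N(t)\Big|\le C\{r^3+r\,m_n(r)\}.$$

*Proof.* On $(-r,r)$, both $\widehat F_{nj}$ and $F_{0j}$ equal $p_j+O(r)$. Therefore
$$F_{0j}/\widehat F_{nj}=1+(F_{0j}-\widehat F_{nj})/p_j+O(r^2).$$
The function $1/\widehat F_{nj}-1/p_j$ is monotone and of size $O(r)$, so its integral against $dM_j$ is $O(r\,m_n(r))$ by integration by parts. It follows that
$$\int_{[0,t)}\frac{\delta_j}{\widehat F_{nj}}\,d\mathbb P_n=g_0t+\frac{g_0}{p_j}\int_0^t(F_{0j}-\widehat F_{nj})\,du+\frac{M_j(t)}{p_j}+O(r^3+r\,m_n(r)).$$
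Subtract the case $j=K+1$ from the case $j=k$. With $D_n=(D_{nk})_{k\le K}$ from (B), we find
$$(g_0A)^{-1}\{D_n(t)-D_n(0)\}=\int_0^t(F_0-\widehat F_n)\,du+N(t)+O(r^3+r\,m_n(r)).$$
Define
$$H_n(t)=\int_0^t(\widehat F_n-p)\,du-(g_0A)^{-1}D_n(0),\qquad v_n=H_n+(g_0A)^{-1}D_n.$$
Then $A(v_n-H_n)=D_n/g_0$, so $H_n$ is a solution by (B). The bound on $v_n$ follows from the preceding expansion. □

It is convenient to generate the sample from independent uniform variables $U_i$. Divide $(0,1)$ into consecutive intervals of lengths $P(\Delta_j=1)$. Let the interval containing $U_i$ determine $\Delta^i$, and obtain $T_i$ by the quantile transform within that interval. Put
$$u_j(t)=\sum_{l<j}P(\Delta_l=1)+P(T<t,\Delta_j=1),$$
so that $u_j'=g_0F_{0j}$ near zero. Let $\alpha_n(u)=n^{-1}\sum_i1\{U_i<u\}-u$. Almost surely, for $t$ near zero,
$$M_j(t)=\alpha_n(u_j(t))-\alpha_n(u_j(0)).\tag{11}$$

For $0<h\le a\le1/2$, the maximal Bernstein inequality ([15], Chapter 11) states that $P(\sup_{u\le a}|\alpha_n(u)|>h)\le2e^{-cnh^2/a}$. The same holds for increments over any interval of length $a$. So for each fixed $\eta''\in(0,1)$ and small $r$,
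$$P(m_n(2r)>\eta''r^2)\le Ce^{-cnr^3},\tag{12}$$
where $c$ depends on $\eta''$.

The induction over scales starts from the next lemma, proved in Section 5.

**Lemma 3.2.** *For every $a>0$,*
$$P\Big(\sup_{|t|\le\kappa/2}|\widehat F_n(t)-F_0(t)|>a\Big)\le C_ae^{-c_an},$$
*with constants depending also on $a$.*

**Proposition 3.3.** *There is a constant $r_0>0$ such that, for $|t_1|\le r_0$ and $x>0$,*
$$P\big(n^{1/3}|\widehat F_n(t_1)-F_0(t_1)|>x\big)\le Ce^{-cx^3}.$$

*Proof.* First let $t_1=0$. The only use we make of $\omega$ is the bound
$$|F_0(t)-p-ft|\le C\omega(3r_0)|t|,\qquad |t|\le2r_0.\tag{13}$$
Let $\eta,\eta'$ be as in Lemma 2.3, and let $r\le r_0$. Suppose that $e_n(2r)\le2\eta r$ and $m_n(2r)\le\eta''r^2$. By Lemma 3.1, $H_n$ is a solution on $(-2r,2r)$ with
$$|v_n(t)-ft^2/2|\le C\{\omega(3r_0)+r_0+\eta''\}r^2.$$
Choose $r_0$ and $\eta''$ so small that this is at most $\eta'r^2$. Lemma 2.3 then gives $e_n(r)\le\eta r$.

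If $r_0$ is small enough, (13) and Lemma 3.2 show that, outside an event of probability $Ce^{-cn}$, we have $e_n(s)\le\eta s$ for all $s\in(r_0,2r_0]$. Descend from this range to $r$ by repeated halving. By (12), for $n^{-1/3}\le r\le r_0$,
$$P(e_n(r)>\eta r)\le Ce^{-cn}+\sum_{j\ge0}Ce^{-cn8^jr^3}\le Ce^{-cnr^3}.$$
This proves the claim for $\eta\le x\le\eta r_0n^{1/3}$. Smaller $x$ are trivial. Larger $x$ are covered by decreasing $c$, since the probability vanishes for $x>\sqrt K\,n^{1/3}$.

For $|t_1|\le r_0$, recenter at $t_1$ and replace $p,f$ by their values there. These values are still bounded above and away from zero, and (13) still holds. The same proof therefore applies with uniform constants. □

This proves Theorem 1.4(i). In the remaining statements we may take $n$ large. Set
$$x=C_1\lambda_n^{1/3},\qquad R=x^4.$$
Here $C_1$ is chosen so large that $e^{-c_0x^3}$, and the terms $e^{-cx^3}$ arising from Lemma 2.4, Proposition 3.3 and Gaussian tail bounds, are at most $\omega_n^2$. Since $\omega_n\ge n^{-1/3}$, we have $x^3\le C\log n$.

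Define $b$ by $b(0)=0$ and
$$b'(t)=\big[n^{1/3}\{F_0(n^{-1/3}t)-p\}-ft\big]1\{|t|<R\}.$$
By (1),
$$|b'(t)|\le C\omega_n(1+t^2).\tag{14}$$
The next proposition is proved in Section 5.

**Proposition 3.4.** *The sample and $W$ can be constructed on one probability space so that the following statements hold on an event $\Omega_0$ with $P(\Omega_0^c)\le C\omega_n^2$. Here $\varepsilon_n=Cn^{-1/3}\log^4n$.*

(a) *$|\widehat F_n^{\rm loc}(t)-ft|\le x$ for $|t|<R$.*

(b) *$|n^{2/3}N(n^{-1/3}t)-W(t)|\le\varepsilon_n$ for $|t|<R$.*

(c) *Some primitive of $\widehat F_n^{\rm loc}$ is a solution on $(-R,R)$ with an input uniformly within $\varepsilon_n$ of $V+b$.*

*Proof of Theorem 1.2.* Put $S=g_0\int b'^\top A\,dW$ and $\sigma^2=ES^2$. By (14), $\sigma^2\le C\omega_n^2R^5\le C\omega_n$. Define $Q$ by
$$dQ=\exp(-S-\sigma^2/2)\,dP.$$
By the Cameron–Martin theorem, $V+b$ has under $Q$ the law that $V$ has under $P$. Let $\widehat F^b$ be the slope process that (A) assigns to $V+b$, and let
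$$\mathcal E=\Omega_0\cap\{1_{\mathcal C}(\widehat F_n^{\rm loc}(0))\ne1_{\mathcal C}(\widehat F^b(0))\}.$$
Apply (8) under $Q$, with $\varepsilon=\varepsilon_n+\omega_n^2$. Together with Chebyshev's inequality, this gives
$$P(\mathcal E)\le2Q(\mathcal E)+P(S+\sigma^2/2>\log2)\le Cx^7(\varepsilon_n+\omega_n^2)+C\sigma^2.$$
Adding $P(\Omega_0^c)$, we obtain
$$\big|P(\widehat F_n^{\rm loc}(0)\in\mathcal C)-P(\widehat F^b(0)\in\mathcal C)\big|\le C(n^{-1/3}\log^7n+\omega_n).\tag{15}$$

A second application of the Cameron–Martin theorem gives
$$P(\widehat F^b(0)\in\mathcal C)=E\big[e^{S-\sigma^2/2}1_{\mathcal C}(\widehat F(0))\big]=P(\widehat F(0)\in\mathcal C)+E[S\,1_{\mathcal C}(\widehat F(0))]+O(\sigma^2).$$
Here we used $E(e^{S-\sigma^2/2}-1-S)^2=e^{\sigma^2}-1-\sigma^2=O(\sigma^4)$. By (14) and Corollary 2.7, the middle term is $O(\omega_n)$. Combining this with (15) completes the proof. □

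*Proof of Theorem 1.4(ii) and (iii).* By (14), $\sup|b|\le C\omega_n\lambda_n^4$. Also $\varepsilon_n\le C\omega_n\lambda_n^4$, because $u\log^4(1/u)$ increases near zero and $\omega_n\ge n^{-1/3}$. So (7) applies under $P$, with $\varepsilon=C\omega_n\lambda_n^4$.

By Lemma 2.4, Proposition 3.3 and (14), the fourth moments of $\widehat F(t)-ft$ and $\widehat F_n^{\rm loc}(t)-ft$ are bounded uniformly for $|t|<R$. By the Cauchy–Schwarz inequality, an event of probability $O(\omega_n^2)$ contributes $O(\omega_n)$ to their first and second absolute moments. Hence
$$\sup_{|t|\le R/2}E|\widehat F_n^{\rm loc}(t)-\widehat F(t)|\le C\omega_n\lambda_n^{17/3}.\tag{16}$$
Outside an event of probability $O(\omega_n^2)$, we have
$$|\widehat F_{nk}^{\rm loc}(0)^2-\widehat F_k(0)^2|\le2x\,|\widehat F_n^{\rm loc}(0)-\widehat F(0)|.$$
Thus (16) implies (iii).

Finally, local time $t$ in the original model corresponds to $t'=n^{1/3}\Gamma(n^{-1/3}t)$ in the transformed model, and $|t'-t|\le C_m\omega_n$ for $|t|\le m$. Monotonicity and (6) give
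$$E|\widehat F_k(t')-\widehat F_k(t)|=f_k|t'-t|.$$
Together with (16), this proves (ii). □

## 4. Proof of the lower bound

We use a two-point argument with two models that have the same limiting distribution. Take $t_0=0$. For $\psi\in L_2(\mathbb R)$, put
$$S_\psi=g_0\int\psi\,d(AW)_1.$$

**Lemma 4.1.** *There are a smooth function $\psi$ with compact support in $\mathbb R\setminus\{0\}$, and a continuity point $y$ of the law of $\widehat F_1(0)$, such that*
$$\nu:=E\big[S_\psi1\{\widehat F_1(0)\le y\}\big]\ne0.$$

*Proof.* Suppose not. Integrating over $y$ gives $E[S_\psi\widehat F_1(0)]=0$ for all such $\psi$. By density, this holds for all $\psi\in L_2$.

Take $\psi=1_{[-R,R]}$ with $R$ arbitrary and large, and let $\xi,\zeta$ be as in the proof of Proposition 2.6. Then $S_\psi=2Rg_0(A\xi)_1$ and $ES_\psi^2\le CR$. Since $\zeta$ is independent of $\xi$, and $\xi$ has covariance $(2Rg_0A)^{-1}$, we have
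$$E[S_\psi(\zeta_1+\xi_1)]=1.$$
By (10), $E[S_\psi\widehat F_1(0)]\to1$ as $R\to\infty$, a contradiction. □

*Proof of Theorem 1.3.* Take $\psi$ and $y$ from Lemma 4.1. Let $\theta_n=\gamma\omega_n$, with $\gamma>0$ small. Define a second model by replacing $F_{01}(t)$ with
$$F_{01}(t)+\theta_nn^{-1/3}\psi(n^{1/3}t),$$
and keeping $G$ and $F_{02},\dots,F_{0K}$. Since $\psi$ vanishes near zero, $p$ and $f$ are unchanged. By (1), the change in $f_{01}(t)$ is at most
$$C_\psi\gamma\,\omega_n\min(1,n^{1/3}|t|)\le C_\psi\gamma\,\omega(|t|).$$
So for small fixed $\gamma$ and large $n$, the second model is well defined and lies in $\mathcal M(\kappa/2,2\omega)$.

Its likelihood ratio with respect to the first model is $L_n=\prod_i(1+\theta_ns_i)$, where
$$s_i=n^{-1/3}\psi(n^{1/3}T_i)\Big\{\frac{\Delta_1^i}{F_{01}(T_i)}-\frac{\Delta_{K+1}^i}{F_{0,K+1}(T_i)}\Big\}.$$
The $s_i$ are independent and centered, and $nEs_1^2=O(1)$. With $S_n=\sum_is_i$, orthogonality gives
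$$E(L_n-1-\theta_nS_n)^2=(1+\theta_n^2Es_1^2)^n-1-n\theta_n^2Es_1^2=O(\theta_n^4).\tag{17}$$

Write $S_n$ as an integral against $\mathbb P_n-P_0$, and replace the two denominators by $p_1$ and $q$. This changes $S_n$ by $O(n^{-1/3})$ in $L_2$. After integration by parts, the resulting variable is
$$-g_0\int\psi'(t)\,\big(An^{2/3}N(n^{-1/3}t)\big)_1\,dt.$$
By Proposition 3.4(b) and (16), it follows that
$$(\widehat F_{n1}^{\rm loc}(0),S_n)\to_d(\widehat F_1(0),S_\psi).$$
Since $S_n$ is bounded in $L_2$, (17) now gives
$$E\big[(L_n-1)1\{\widehat F_{n1}^{\rm loc}(0)\le y\}\big]=\theta_n\{\nu+o(1)\}.$$
The left side is the difference between the probabilities of $\{\widehat F_{n1}^{\rm loc}(0)\le y\}$ in the two models. For large $n$, at least one of these probabilities therefore differs from $P(\widehat F_1(0)\le y)$ by $\gamma|\nu|\omega_n/3$ or more. □

## 5. Technical proofs

*Proof of Lemma 2.5.* Let $0<s\le1$ and $\mu\ge1$. Suppose that $\rho_0<s$ and that $|\widehat F(t)-ft|\le\mu$ on $[-2,2]$. Then, for some $k$, the function $D_k=(A(V-\widehat H))_k$ has a zero $\tau\in(-s,s)$.

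Let $Z=(AW)_k$. This is a scalar Brownian motion whose variance is bounded above and away from zero. The inequality $D_k(t)\ge D_k(\tau)$ implies
$$Z(t)-Z(\tau)\ge-C\mu|t-\tau|,\qquad |t|\le2.$$
With $Z^*=\max_{|t|\le s}|Z(t)|$, we conclude that, for both choices of sign,
$$\min_{0\le u\le1}\{Z(\pm(s+u))-Z(\pm s)+C\mu u\}\ge-2Z^*-2C\mu s.\tag{18}$$
The two minima and $Z^*$ are independent.

For a standard Brownian motion $B$, the standard normal distribution function $\Phi$, and $a,m\ge0$,
$$P\Big(\min_{0\le u\le1}\{B(u)+mu\}\ge-a\Big)=\Phi(m+a)-e^{-2ma}\Phi(m-a)\le(1+2m)a.$$
So (18) has probability at most $C\mu^2E(Z^*+\mu s)^2\le C\mu^2(s+\mu^2s^2)$. This is at most $C\mu^2s$ when $\mu^2s\le1$, and otherwise that bound is trivial.

Sum over $k$ and apply Lemma 2.4 with $\mu=C\log^{1/3}(e/s)$. This yields
$$P(\rho_0<s)\le Cs\log^{2/3}(e/s).$$
For $a\le1$ we deduce
$$E\min(1,a/\rho_0)\le a+\int_a^1P(\rho_0<a/u)\,du\le Ca\log^{5/3}(e/a).$$
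The case $a>1$ is trivial. □

*Proof of Lemma 3.2.* We add an exponential bound to the convexity argument of [5], Theorem 3.1. Let
$$h_F(u,\delta)=\sum_{j\le K+1}\delta_j\frac{2F_j(u)}{F_j(u)+F_{0j}(u)}\ \in[0,2].$$
Comparing the likelihoods of $\widehat F_n$ and $(\widehat F_n+F_0)/2$ gives $\mathbb P_n\log h_{\widehat F_n}\ge0$, and hence $\mathbb P_nh_{\widehat F_n}\ge1$. On the other hand, since $\sum_{j\le K+1}(F_j-F_{0j})=0$,
$$1-P_0h_F=\frac12\sum_{j\le K+1}\int\frac{(F_j-F_{0j})^2}{F_j+F_{0j}}\,dG\ge\frac14\int|F-F_0|^2\,dG.$$
Suppose $|F(t)-F_0(t)|>a$ for some $|t|\le\kappa/2$. By monotonicity and the bounds on $f_{0k}$ and $g$, the right side is then at least a constant $a'>0$ depending only on $a,K,\kappa$. So the event in the lemma implies
$$\sup_F(\mathbb P_n-P_0)h_F\ge a'.$$

Monotone functions with values in $[0,1]$ have finite $L_1(G)$ bracketing numbers, bounded uniformly in $G$ ([16], Theorem 2.7.5). The map $w\mapsto2wF_{0j}/(w+F_{0j})$ is nondecreasing and $2$-Lipschitz. Hence there is a family of at most $C_a$ functions $\bar h$, with values in $[0,2]$, such that each $h_F$ satisfies $h_F\le\bar h$ and $P_0(\bar h-h_F)\le a'/2$ for some member $\bar h$. Apply Hoeffding's inequality to each member. □

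*Proof of Proposition 3.4.* For large $n$, we have $(R+1)n^{-1/3}\le r_0$ and $\omega_nR^2\le1$. Apply Proposition 3.3 at the points $in^{-1/3}$, for integers $|i|\le R+1$, and use monotonicity between these points. This shows that (a) fails with probability at most $CRe^{-cx^3}\le C\omega_n^2$.

For (b) we use the Hungarian embedding, as in [3] for the Grenander estimator. By [10], the uniform variables and a standard Brownian motion $\mathbb B$ can be constructed so that, with probability at least $1-C/n$,
$$\sup_u\big|\alpha_n(u)-n^{-1/2}\{\mathbb B(u)-u\mathbb B(1)\}\big|\le Cn^{-1}\log n.\tag{19}$$

Put $w_j(t)=g_0F_{0j}(n^{-1/3}t)$, so that $w_j(t)=g_0p_j+O(Rn^{-1/3})$ on $[-R,R]$. The ranges of the functions $u_j$ do not overlap. There are therefore independent standard two-sided Brownian motions $B_1,\dots,B_{K+1}$ such that
$$n^{1/6}\{\mathbb B(u_j(n^{-1/3}t))-\mathbb B(u_j(0))\}=\int_0^t\sqrt{w_j}\,dB_j,\qquad |t|\le R.$$
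We extend them independently outside $[-R,R]$.

The integral $\int_0^t(\sqrt{w_j}-\sqrt{g_0p_j})\,dB_j$ has variance at most $CR^3n^{-2/3}$. By Gaussian maximal inequalities, outside an event of probability $Ce^{-cR}$,
$$\sup_{|t|\le R}\Big|\int_0^t(\sqrt{w_j}-\sqrt{g_0p_j})\,dB_j\Big|\le R^2n^{-1/3},\qquad\sup_{|t|\le R}|B_j(t)|\le R,\qquad|\mathbb B(1)|\le\sqrt R.$$
Let $\Omega_0$ be the event on which these bounds, (a) and (19) all hold. Then $P(\Omega_0^c)\le C\omega_n^2$. On $\Omega_0$, (11) gives, uniformly for $|t|<R$,
$$n^{2/3}M_j(n^{-1/3}t)=\sqrt{g_0p_j}\,B_j(t)-n^{-1/6}\mathbb B(1)\,g_0p_jt+O\big((R^3+\log n)n^{-1/3}\big).\tag{20}$$

The terms containing $\mathbb B(1)$ cancel exactly in $M_k/p_k-M_{K+1}/q$. Define $W$ by
$$(AW)_k=g_0^{-1/2}\big(B_k/\sqrt{p_k}-B_{K+1}/\sqrt q\,\big).$$
Then $AW$ has covariance $A/g_0$, so $W$ has the required covariance $(g_0A)^{-1}$. Since $R^3\le C\log^4n$, (20) proves (b).

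Finally, let $r=Rn^{-1/3}$. On $\Omega_0$ we have $e_n(r)\le r$ by (a), and $n^{2/3}m_n(r)\le CR$ by (20). By Lemma 3.1, $n^{2/3}H_n(n^{-1/3}t)$ is a solution on $(-R,R)$ with derivative $\widehat F_n^{\rm loc}$. Its input differs from
$$ft^2/2+b(t)+n^{2/3}N(n^{-1/3}t)$$
by at most $Cn^{2/3}\{r^3+r\,m_n(r)\}\le CR^3n^{-1/3}$. Together with (b), this proves (c). □
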